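# A short proof of the Fujita theorem for power-weight diffusion, without heat kernel bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujishima, Kawakami and Sire showed that the Fujita exponent of $\partial_tu-\operatorname{div}(w\nabla u)=u^p$ on $\mathbb R^N$, for $w=|x_1|^\alpha$ or $w=|x|^\alpha$, is $1+(2-\alpha)/N$. Their proof rests on two-sided Gaussian-type bounds for the fundamental solution. We give a short proof, including the critical case and all the decay estimates, that uses no such bounds. It treats both weights at once, on a larger range of $\alpha$. The 2017 preprint also asserts its small-norm existence theorems for $\alpha<0$. We show that those assertions are false, and that the Fujita exponent is nevertheless $1+(2-\alpha)/N$ there too.

## 1. Results

Fix $1\le k\le N$ and write $x=(y,z)\in\mathbb R^k\times\mathbb R^{N-k}$. Let
$$w(x)=|y|^\alpha,\qquad -k<\alpha<2,\qquad L=\operatorname{div}(w\nabla\,\cdot\,).$$
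The cases $k=1$ and $k=N$ give $|x_1|^\alpha$ and $|x|^\alpha$. For $p>1$ put
$$\beta=2-\alpha,\qquad p_*=1+\frac\beta N,\qquad r_*=\frac{N(p-1)}{\beta},\qquad p'=\frac p{p-1}.$$

Let $S(t)=e^{tL}$ be the heat semigroup, whose kernel is the fundamental solution (see §2). A *global solution* with datum $\varphi\ge0$ is a measurable $u\ge0$, bounded on $\mathbb R^N\times(0,T)$ for each finite $T$, such that
$$u(t)=S(t)\varphi+\int_0^tS(t-s)\,u(s)^p\,ds\quad\text{a.e. in }\mathbb R^N\times(0,\infty).\tag{1}$$
The solutions we construct are bounded on all of $\mathbb R^N\times(0,\infty)$, as [FKS1] requires.

Write $[f]_q=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/q}$ and $[f]_\infty=\|f\|_\infty$. For $q>1$ this is equivalent to the $L^{q,\infty}$ norm.

**Theorem 1.**

**(a)** Let $-k<\alpha<2$ and $1<p\le p_*$. Then the only global solution is $u=0$, with $\varphi=0$.

**(b)** Let $0\le\alpha<2$ and $p>p_*$. There is $\delta>0$ such that every $0\le\varphi\in L^\infty$ with $[\varphi]_{r_*}\le\delta$ has a global solution satisfying
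$$\sup_{t>0}\,(1+t)^{\frac N\beta(\frac1{r_*}-\frac1q)}[u(t)]_q<\infty,\qquad r_*\le q\le\infty.\tag{2}$$

**(c)** Let $0\le\alpha<2$, $p>p_*$ and $1\le r\le r_*$. There is $\delta>0$ such that every $0\le\varphi\in L^r\cap L^\infty$ with $\|\varphi\|_r^{r/r_*}\|\varphi\|_\infty^{1-r/r_*}\le\delta$ has a global solution satisfying
$$\sup_{t>0}\,(1+t)^{\frac N\beta(\frac1r-\frac1q)}\|u(t)\|_q<\infty,\qquad r\le q\le\infty.\tag{3}$$

The restriction $\alpha\ge0$ in (b) and (c) is necessary.

**Theorem 2.** Let $-k<\alpha<0$.

**(a)** For every $p>1$ and $\varepsilon>0$, the datum $\varepsilon\mathbf 1_{B(Re_1,1)}$ has no global solution when $R$ is large. Hence the conclusions of Theorem 1(b) and 1(c) are false.

**(b)** For $p>p_*$, Theorem 1(b) holds under the additional hypothesis $\varphi(x)\le\delta|y|^{-\beta/(p-1)}$.

Since $|x|^{-\beta/(p-1)}\in L^{r_*,\infty}$ and $|y|\le|x|$, Theorems 1(b) and 2(b) give the following.

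**Corollary 3.** Let $-k<\alpha<2$ and $p>p_*$. If $\delta$ is small and $0\le\varphi\le\delta/(1+|x|^{\beta/(p-1)})$, there is a global solution satisfying (2). Thus $p_*$ is the Fujita exponent for all $-k<\alpha<2$.

### Previous results

The case $\alpha=0$ goes back to Fujita [F]; see also [W]. The preprint [FKS1] considers $|x_1|^\alpha$ with $-1<\alpha<\min(1,2/N)$, and $|x|^\alpha$ with $-N<\alpha<1$. Its statements correspond to ours as follows.

| Statement in [FKS1] | Here |
|---|---|
| Theorems 1.1 and 1.2, all exponents | Theorem 1(a) |
| Theorems 1.3 and 1.4, $\alpha\ge0$ | Theorem 1(b), (c) |
| Theorems 1.3 and 1.4, $\alpha<0$ | False, by Theorem 2(a) |
| Corollary 1.1, all exponents | Corollary 3 |

The error for $\alpha<0$ is in the passage from (2.13) to (2.14) of [FKS1], where an unbounded factor $|x_1|^{-\alpha N/2}$ is dropped. The journal version [FKS2], restated in [CGZ], assumes $\alpha\ge0$.

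The proof in [FKS1] starts from the two-sided kernel bounds of Gutiérrez and Nelson [GN]. Castillo, Guzmán-Rea and Zegarra [CGZ] treat more general sources, using Jensen's inequality and Weissler's monotone iteration, with the same kernel bounds.

For $w=|x|^\alpha$, Chouichi, Majdoub and Tayachi [CMT] prove nonexistence by test functions when $0\le\alpha<2$. They prove existence for $0\le\alpha<\min(2,N)$ using the Gaussian bounds of Gutiérrez and Wheeden. They also allow Hardy–Hénon sources.

### What is new

The proof of Theorem 1, in §§3–4, needs only the defining properties of $S(t)$, Plancherel's theorem and elementary inequalities.

- It uses no Gaussian bounds, and none of the Muckenhoupt-weight and Harnack theory behind them. The one linear estimate needed is proved here, starting from an integration by parts in $x_1$.
- One test function covers both weights, both signs of $\alpha$, and all $p\le p_*$. A standard cutoff fails for $|x_1|^\alpha$ with $\alpha<0$ and $N\ge2$, because its image under $L$ is unbounded. The function $\rho$ in (7) cancels that singularity.
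- One supersolution replaces the local theory and the separate norm inductions of [FKS1].

To my knowledge, Theorem 2 is new, as is the range $\min(1,2/N)\le\alpha<2$ for $|x_1|^\alpha$ with $N\ge2$.

The underlying methods are classical. Nonlinear test functions are due to Baras–Pierre [BP] and Mitidieri–Pohozaev [MP]. Lemmas 5 and 7 follow Nash [N], the latter with a Moser-type cutoff. The estimate in Lemma 5 is known; see Robinson–Sikora [RSk]. Lemma 6 is, up to its constant, the criterion of Robinson–Sierżęga [RSz], which extends one of Weissler [W]. We prove all of these lemmas in full.

## 2. The semigroup

Let $E(f,g)=\int w\nabla f\cdot\nabla g$, $E(g)=E(g,g)$ and $\langle f,g\rangle=\int fg$. The weight is locally integrable, and is continuous and positive off a closed null set. So $E$ is closable on $C_c^\infty\subset L^2(\mathbb R^N)$, and its closure is a Dirichlet form. Let $H$ be its domain and $S(t)$ its semigroup. We use the following textbook facts about such forms [D, Ch. 1; FOT, Chs. 1 and 3].

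- $S(t)$ is symmetric, preserves positivity, and is a contraction on every $L^q$. It extends to nonnegative measurable functions by monotone limits. Jensen's inequality $(S(t)f)^\sigma\le S(t)f^\sigma$ holds for $f\ge0$ and $\sigma\ge1$.
- For $f\in L^2$, the function $v(t)=S(t)f$ lies in $C([0,\infty);L^2)\cap C^1((0,\infty);H)$, and $\langle v',g\rangle=-E(v,g)$ for $g\in H$.
- $H$ contains $C^1_c$, and the usual chain and product rules hold. Nonnegative elements of $H$ are limits in $H$ of nonnegative elements of $C_c^\infty$.

A change of variables gives $E(g(R\,\cdot))=R^{\beta-N}E(g)$, and hence
$$S(t)[f(R\,\cdot)]=(S(R^\beta t)f)(R\,\cdot).\tag{4}$$
Positive constants $c,C$ depend only on the dimensions and the exponents.

## 3. Nonexistence

Double integrals are over $Q=\mathbb R^N\times[0,\infty)$.

**Lemma 4.** Let $P\in C^1(Q)$. Suppose that $K=\{P\le1\}$ is compact and that the distribution $LP$ is a continuous function near $K$. Put
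$$\psi=(1-P)_+^{2p'},\qquad G=2p'(1-P)_+\,|\partial_tP+LP|.$$
Then every global solution satisfies
$$\int\varphi\,\psi(\cdot,0)+\iint u^p\psi\le\iint u\,\psi^{1/p}G.\tag{5}$$

*Proof.* Write $\psi=\Phi(P)$, where $\Phi(s)=(1-s)_+^{2p'}$ is convex and $C^2$. Put
$$F=\psi^{1/p}G=|\Phi'(P)(\partial_tP+LP)|.$$
For $0\le g\in C_c^\infty$ and fixed $t$,
$$E(g,\psi)=E(\Phi'(P)g,P)-\int w\,\Phi''(P)|\nabla P|^2g\le-\langle g,\Phi'(P)LP\rangle.\tag{6}$$
Thus $E(g,\psi)-\langle g,\partial_t\psi\rangle\le\langle g,F\rangle$. By density this holds for all $0\le g\in H$.

Take $g=S(t-s)f$ with $0\le f\in L^2$. The left side becomes $-\frac d{dt}\langle S(t-s)f,\psi(t)\rangle$, so
$$\langle f,\psi(s)\rangle\le\int_s^\infty\langle S(t-s)f,F(t)\rangle\,dt.$$
By monotone convergence this holds for every measurable $f\ge0$. Apply it to $f=u(s)^p$ and integrate in $s$. Then add the case $f=\varphi$, $s=0$. By Tonelli's theorem and (1), the right sides sum to $\iint uF$. ∎

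**Proof of Theorem 1(a).** For $m\ge2$,
$$L|y|^m=m(m+k+\alpha-2)|y|^{m+\alpha-2},\qquad L|z|^2=2(N-k)|y|^\alpha.$$
These identities hold as distributions, because the flux through bounded parts of $\{|y|=\epsilon\}$ is $O(\epsilon^{k+\alpha})$, which tends to $0$. Therefore
$$\rho(x)=|y|^{4-\alpha}+|z|^2-\frac{N-k}{k+\alpha}|y|^2\qquad\text{satisfies}\qquad L\rho=(4-\alpha)(k+2)|y|^2.\tag{7}$$
Since $4-\alpha>2$, the function $\rho$ is $C^1$ and tends to $+\infty$ at infinity.

Let $K,\psi,G$ correspond to $P=\rho(x)+t^2$. Then $\psi$ and $G$ are continuous and supported in $K$, with
$$\psi(0,0)=1,\qquad G(0,0)=0.$$
For $R\ge1$, let a subscript $R$ denote evaluation at $(x/R,\,t/R^\beta)$. The functions that Lemma 4 associates with $P_R$ are $\psi_R$ and $R^{-\beta}G_R$. They are supported in a set of measure $|K|R^{N+\beta}$. By (5) and Hölder's inequality,
$$\int\varphi\,\psi_R(\cdot,0)+\iint u^p\psi_R\le CR^{\frac{N+\beta}{p'}-\beta}\Big(\iint u^p\psi_R\,G_R^{\,p}\Big)^{1/p}.\tag{8}$$

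The hypothesis $p\le p_*$ says exactly that the exponent of $R$ is nonpositive. Since $G$ is bounded, the finite number $I_R=\iint u^p\psi_R$ satisfies $I_R\le CI_R^{1/p}$. Hence $I_R\le C$. As $R\to\infty$ we have $\psi_R\to1$ pointwise, so Fatou's lemma gives $u\in L^p(Q)$.

Now $\psi_RG_R^{\,p}$ is uniformly bounded and tends to $0$ pointwise. By dominated convergence, the right side of (8) tends to $0$. Fatou's lemma then gives $\int\varphi+\iint u^p=0$. ∎

*Remark.* Inequality (6) with $P=\rho(x/R)$ gives $\frac d{dt}\langle S(t)f,\Phi(P)\rangle\ge-CR^{-\beta}\|f\|_1$ for $0\le f\in L^1\cap L^2$. Letting $R\to\infty$ shows that $S(t)$ conserves mass. Since $S(t)f$ is the minimal nonnegative solution of the linear equation, any nonnegative fundamental solution of unit mass, such as that of [FKS1], is the kernel of $S(t)$.

## 4. Existence

**Lemma 5.** If $0\le\alpha<2$, then $\|S(t)f\|_\infty\le Ct^{-N/\beta}\|f\|_1$.

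*Proof.* Let $\tau=\max(-1,\min(x_1,1))$, so that $\tau^2\le w$. For $g\in C_c^\infty$,
$$\int_{|x_1|<1}g^2=-2\int\tau g\,\partial_1g\le2\|g\|_2E(g)^{1/2},\qquad \|\nabla(\tau g)\|_2^2\le2E(g)+2\|g\|_2^2.$$
Both bounds extend to $H$ by density.

Splitting Plancherel's integral at $|\xi|^2=8$ gives $\|h\|_2^2\le\frac18\|\nabla h\|_2^2+C\|h\|_1^2$. Apply this to $h=\tau g$, where $g\in H\cap L^1$:
$$\|g\|_2^2\le\int_{|x_1|<1}g^2+\|\tau g\|_2^2\le\tfrac12\|g\|_2^2+5E(g)+C\|g\|_1^2.$$
Absorb the first term and replace $g$ by $g(R\,\cdot)$ to obtain
$$\|g\|_2^2\le CR^\beta E(g)+CR^{-N}\|g\|_1^2\qquad(R>0).$$

Let $f\in L^1\cap L^2$ with $\|f\|_1=1$. Put $g=S(t)f$ and $Y=\|g\|_2^2$. Choosing $R$ with $CR^{-N}=Y/2$ gives
$$Y'=-2E(g)\le-cY^{1+\beta/N},$$
so $Y\le Ct^{-N/\beta}$. Thus $S(t/2):L^1\to L^2$ has norm at most $Ct^{-N/(2\beta)}$. By symmetry, so does $S(t/2):L^2\to L^\infty$. Compose the two. ∎

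The next lemma holds for all $-k<\alpha<2$.

**Lemma 6.** Let $0\le\varphi\in L^\infty$ and $1\le\sigma<p$. Put $U(t)=(S(t)\varphi^\sigma)^{1/\sigma}$ and $M(t)=\|U(t)\|_\infty$. If
$$M(t)^{\sigma-1}\int_0^tM(s)^{p-\sigma}ds\le2^{-p}\quad\text{for all }t>0,\tag{9}$$
then there is a global solution with $u\le2U\le2\|\varphi\|_\infty$.

*Proof.* We have $S(t)\varphi\le U(t)$ by Jensen's inequality, and $S(t-s)U(s)^\sigma=U(t)^\sigma$. Hence
$$S(t)\varphi+\int_0^tS(t-s)(2U(s))^p\,ds\le U(t)+2^pU(t)^\sigma\int_0^tM(s)^{p-\sigma}ds\le2U(t).$$
So the Picard iterates for (1), starting from $0$, increase and stay below $2U$. Their limit solves (1) by monotone convergence. ∎

**Proof of Theorem 1(b).** Since $p>p_*$, we have $r_*>1$. Fix $1<\sigma<\min(p,r_*)$, and put $f=\varphi^\sigma$ and $\kappa=r_*/\sigma>1$. Then $|\{f>s\}|\le\delta^{r_*}s^{-\kappa}$. For $\lambda>0$ and $1\le\ell<\kappa$,
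$$S(t)f\le\lambda+S(t)(f-\lambda)_+,\qquad \|(f-\lambda)_+\|_\ell^\ell\le\ell\int_\lambda^\infty s^{\ell-1}|\{f>s\}|\,ds\le C\delta^{r_*}\lambda^{\ell-\kappa}.\tag{10}$$
In this section we need only $\ell=1$.

First, Chebyshev's inequality and $L^1$ contractivity give $|\{S(t)f>2\lambda\}|\le C\delta^{r_*}\lambda^{-\kappa}$. That is, $[U(t)]_{r_*}\le C\delta$.

Second, choose $\lambda=\delta^\sigma t^{-\sigma/(p-1)}$, so that $\delta^{r_*}\lambda^{-\kappa}=t^{N/\beta}$. Then (10) and Lemma 5 give $\|S(t)f\|_\infty\le C\lambda$. That is,
$$M(t)\le C\delta\,t^{-1/(p-1)}.\tag{11}$$

The left side of (9) is therefore at most $(C\delta)^{p-1}\frac{p-1}{\sigma-1}$. For small $\delta$, Lemma 6 gives a global solution with
$$[u(t)]_{r_*}\le C\delta,\qquad \|u(t)\|_\infty\le2\min\big(\|\varphi\|_\infty,\ C\delta\,t^{-N/(\beta r_*)}\big).$$
Now (2) follows from $[u]_q\le[u]_{r_*}^{r_*/q}\|u\|_\infty^{1-r_*/q}$. ∎

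**Proof of Theorem 1(c).** If $r=r_*$, then $[\varphi]_{r_*}\le\|\varphi\|_{r_*}\le\delta$, and we take the solution just constructed.

If $r<r_*$, take $\sigma=1$; we may assume $\varphi\ne0$. Jensen's inequality and Lemma 5, applied to $\varphi^r$, give
$$M(t)\le\min\big(\|\varphi\|_\infty,\ C\|\varphi\|_r\,t^{-N/(\beta r)}\big).$$
Here $N(p-1)/(\beta r)=r_*/r>1$. Splitting the integral at $t=(\|\varphi\|_r/\|\varphi\|_\infty)^{\beta r/N}$ yields
$$\int_0^\infty M^{p-1}dt\le C\big(\|\varphi\|_r^{r/r_*}\|\varphi\|_\infty^{1-r/r_*}\big)^{p-1}\le C\delta^{p-1}.$$
So Lemma 6 applies for small $\delta$.

In both cases $\sigma\le r$, so contractivity on $L^{r/\sigma}$ gives $\|u(t)\|_r\le2\|U(t)\|_r\le2\|\varphi\|_r$. Also $(1+t)^{N/(\beta r)}\|u(t)\|_\infty$ is bounded. Now (3) follows from $\|u\|_q\le\|u\|_r^{r/q}\|u\|_\infty^{1-r/q}$. ∎

This completes the proof of Theorem 1.

## 5. Negative exponents

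Throughout this section $-k<\alpha<0$, so diffusion becomes arbitrarily slow as $|y|\to\infty$.

**Proof of Theorem 2(a).** Let $R\ge2$, and suppose that $\varphi=\varepsilon\mathbf 1_{B(Re_1,1)}$ has a global solution. Apply Lemma 4 with
$$P=|x-Re_1|^2+R^\alpha t.$$
The weight is smooth near $K$, and on $K$ we have
$$|LP|=|2Nw+2\nabla w\cdot(x-Re_1)|\le CR^\alpha.$$
Thus $G\le CR^\alpha$, while $|K|\le CR^{-\alpha}$. Insert Young's inequality $u\psi^{1/p}G\le u^p\psi+G^{p'}$ into (5) and cancel $\iint u^p\psi$. This gives
$$c\,\varepsilon\le\iint G^{p'}\le CR^{\alpha/(p-1)},$$
which fails for large $R$. The quantities required to be small in Theorem 1(b) and 1(c) are constant multiples of $\varepsilon$, independent of $R$. ∎

For part (b) we need a localized form of Lemma 5.

**Lemma 7.** Let $n\ge1$ be an integer and $\ell=2n/(2n-1)$. If $f\in L^\ell$ vanishes for $|y|>t^{1/\beta}$, then
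$$\|S(t)f\|_\infty\le Ct^{-N/(\beta\ell)}\|f\|_\ell.$$

*Proof.* By (4) we may take $t=1$. By duality, positivity and density, it suffices to prove
$$\|S(1)f\|_{L^{2n}(\{|y|\le1\})}\le C\qquad\text{for }0\le f\in L^1\cap L^\infty,\ \|f\|_1=1.\tag{12}$$

Fix a smooth $\zeta=\zeta(y)$ with values in $[0,1]$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Then $w\le1$ on the support of $\nabla\zeta$, so $\zeta H\subset H$. Also $w\ge2^\alpha$ on the support of $\zeta$. With $\gamma=2+2/N$, the ordinary Sobolev inequality therefore gives
$$\|g\|_\gamma^2\le C\big(E(g)+\|g\|_2^2\big)\qquad(g\in\zeta H).\tag{13}$$

Put $\theta=(2n-1)/(\gamma n-1)$ and $\mu=\gamma\theta/2$. Both lie in $(0,1)$ because $\gamma>2$. Fix an integer $m\ge1/(1-\mu)$, and set
$$v=S(t)f,\quad h=v^n,\quad \eta=\zeta^m,\quad g=\eta h,\quad Y=\|g\|_2^2,\quad Z=\|g\|_\gamma^2.$$
We have $2n=\gamma n\theta+1-\theta$, $\;2m-2\ge m\gamma\theta$ and $\|v\|_1\le1$. So Hölder's inequality gives
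$$Y\le\int\zeta^{2m-2}v^{2n}\le\int g^{\gamma\theta}v^{1-\theta}\le Z^\mu.\tag{14}$$

Since $v$ is bounded, we may differentiate $Y$ and test the equation with $\eta^2v^{2n-1}\in H$:
$$Y'=-\Big(4-\frac2n\Big)\int w\eta^2|\nabla h|^2-4\int w\,\eta h\,\nabla\eta\cdot\nabla h\le-2E(g)+2\int wh^2|\nabla\eta|^2.$$
Here $w|\nabla\eta|^2\le C\zeta^{2m-2}$. By (13), (14) and $\mu<1$,
$$Y'\le-2cZ+CZ^\mu\le C-cZ\le C-cY^{1/\mu}.$$
For a large constant $A$, independent of $f$, the function $At^{-\mu/(1-\mu)}$ is a strict supersolution of this differential inequality on $(0,1]$. It exceeds the bounded function $Y$ near $t=0$. Hence $Y(1)\le A$, which proves (12). ∎

**Proof of Theorem 2(b).** The proof of Theorem 1(b) used $\alpha\ge0$ only to obtain (11). Keep its notation, with $f=\varphi^\sigma$ and $\lambda=\delta^\sigma t^{-\sigma/(p-1)}$.

The hypothesis $\varphi\le\delta|y|^{-\beta/(p-1)}$ implies that $(f-\lambda)_+$ vanishes for $|y|>t^{1/\beta}$. Choose $n$ so large that $\ell=2n/(2n-1)<\kappa$. By (10),
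$$\|(f-\lambda)_+\|_\ell\le C\lambda\,t^{N/(\beta\ell)}.$$
Lemma 7 and (10) now give $\|S(t)f\|_\infty\le C\lambda$, which is (11). The rest of the proof is unchanged. ∎
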